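\documentclass[12pt]{article}
\usepackage{jheppub}
\newcommand\fq{\mathfrak{q}}
\newcommand\cC{\mathcal C}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\Sk{\mathrm{Sk}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\tr{\mathrm{tr}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand{\rf}[1]{(\ref{#1})}

\title{Positivity of Schur Quantization in Class $\cS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Schur quantization builds a Hilbert space from the line defects of a four-dimensional ${\cal N}=2$ theory. It depends on the conjecture of Gaiotto and Teschner that the Schur index defines a positive form on the algebra of line defects. Existing proofs are confined to certain gauge theories. Starting from the $\fq$-deformed Yang-Mills expression for the index, we prove that the form is non-negative for theories of class $\cS$ of any rank, Lagrangian or not. The result covers every simple group, every $0<\fq<1$, all surfaces of negative Euler characteristic that are closed or have full punctures, and a large class of other regular punctures. The resulting Hilbert space for complex Chern-Simons theory carries a unitary action of the mapping class group, and Wilson loops on simple curves are essentially normal operators. For $SL(2)$ we prove strict positivity on every such surface and for all unitary flavour parameters, and we recover the gauge theory formula for the index in every duality frame.}

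\begin{document}
\maketitle

\section{Introduction}

The half-BPS line defects of a four-dimensional ${\cal N}=2$ theory generate an algebra $A_\fq$. The Schur index with defects inserted is a twisted trace on this algebra. Gaiotto and Teschner \cite{GT} proposed to complete $A_\fq$ to a Hilbert space using the pairing $\langle a|b\rangle=\Tr\,\rho(a)b$, where the antilinear automorphism $\rho$ sends a defect to its dual. This is Schur quantization. It rests on their main conjecture,
\begin{equation}\label{conj}
\Tr\,\rho(a)a>0\qquad\text{for }a\neq0 .
\end{equation}

The principal application is to theories of class $\cS$. There $A_\fq$ is the skein algebra of a surface $C$, and the Hilbert space is meant to be that of Chern-Simons theory with complex gauge group $G$. The known proofs of \rf{conj} start from the contour integral for the index of a gauge theory. Beyond rank one, most theories of class $\cS$ have no known Lagrangian, and no such integral is available.

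In this paper we study positivity directly on the surface. We draw $b$ on the bottom of $C\times[0,1]$ and $\rho(a)$, upside down, on the top. The braiding, which is not unitary for real $\fq$, then drops out, and the pairing can be computed in a $C^*$-tensor category. Most of the work concerns punctures and closed surfaces, which bring in infinite sums whose terms have no definite sign.

\subsection{Schur indices of class $\cS$}

Let $G$ be simple and simply connected, with compact form $G_c$, maximal torus $T\subset G_c$ and Weyl vector $\delta$. Fix $0<\fq<1$. We write $\chi_\lambda$ for the irreducible characters and $d_\lambda=\chi_\lambda(\fq^{2\delta})$ for the quantum dimensions. The doublet of $SL(2)$ has quantum dimension $\fq+\fq^{-1}$.

Let $C$ be a connected oriented surface of genus $g$ with $n$ punctures. Each puncture is labelled by a standard Levi subgroup $L$, with Weyl vector $\delta_L$, and by a parameter
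\begin{equation}\label{mu}
\mu=\zeta\,\fq^{2\delta_L},\qquad \zeta\in T\ \text{central in }L .
\end{equation}
The puncture is {\it full} if $L$ is the torus, so that $\mu$ is any element of $T$. For $SL(N)$ every regular puncture with unitary flavour fugacities has the form \rf{mu}.

Let $\sigma_i$ be the dominant Weyl conjugate of $2\delta_{L_i}$. Following \cite{GR}, we call $C$ {\it good} if
\begin{equation}\label{good}
\Big(\,(2g-2+n)\,2\delta-\sum_i\sigma_i\,,\;\lambda\,\Big)>0\qquad\text{for all dominant }\lambda\neq0 .
\end{equation}
If there are only full punctures, this says that $2g-2+n>0$.

Open the punctures into boundary circles $\partial_i$ of a compact surface $\Sigma$, and let $w_\lambda(\gamma)$ be the Wilson loop along a curve $\gamma$. The expectation value of a skein $a$ in $\fq$-deformed Yang-Mills theory at zero area is
\begin{equation}\label{trace}
\Tr\,a=h\Big(a\prod_i\Omega_{\mu_i}(\partial_i)\Big),\qquad \Omega_\mu=\sum_\lambda\chi_\lambda(\mu^{-1})\,w_\lambda .
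\end{equation}
Here $h$ is the Haar integral over quantum holonomies, recalled in Section \ref{sec:skein}. For closed $C$ one adds an auxiliary puncture with $\mu=\fq^{2\delta}$.

Up to a positive factor independent of $a$, this is the accepted expression for the Schur correlators of class $\cS$ \cite{GRRY1,GRRY2,TW,Wat}. We take it as their definition, and use no other physical input. For $SL(2)$ we will prove that it agrees with the gauge theory formula used in \cite{GT}.

\subsection{Main results}

We prove the following statements about the skein algebra $\Sk(\Sigma)$.
\begin{itemize}
\item[(A)] {\it The trace.} If $C$ is good, \rf{trace} converges absolutely. It defines a trace that is invariant under the mapping class group.

\item[(B)] {\it Positivity.} Suppose that $C$ is good and has a full puncture, or that $C$ is obtained by sewing two good surfaces to each other along full punctures. Then
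\begin{equation}\label{pos}
\Tr\,\rho(a)a\geq0\qquad\text{for all }a\in\Sk(\Sigma).
\end{equation}
If $n\geq1$ and all punctures are full, then for each $a\neq0$ the inequality is strict outside a proper real-analytic subset of the parameter space $T^n$.

\item[(C)] {\it The Hilbert space.} Under the hypothesis of (B), the completion $\cH$ carries a unitary representation of the mapping class group that fixes the spherical vector. Wilson loops on simple closed curves are essentially normal. Loops on disjoint curves have commuting spectral projections.

\item[(D)] {\it Rank one.} Let $G=SL(2)$, let $2g-2+n>0$, and fix any parameters $\mu_i\in T$. Then \rf{conj} holds on the skein algebra with the puncture loops set to these values. For every pants decomposition, the trace equals the contour integral of the corresponding $SU(2)$ gauge theory, up to an explicit positive factor.
\end{itemize}

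The hypothesis of (B) holds for every surface of genus at least two, and for every torus with at least two punctures having $L\neq G$. It also holds for the $T_N$ theories, their analogues of types $D$ and $E$, and the rank-one Minahan-Nemeschansky theories.

In higher rank we do not determine the null ideal of the form at fixed $\mu$ or on a closed surface. This does not affect the construction of $\cH$, where one divides by that ideal, but it leaves the strict inequality open in those cases. We do not treat irregular punctures, negative $\fq$, or the uniqueness of the positive trace.

\subsection{Relation to earlier work}

Gaiotto and Teschner checked \rf{conj} in examples. Positive traces were classified for rank-one Abelian theories by Klyuev \cite{Kly}, and for pure $SU(2)$ gauge theory by Klyuev and Vulakh \cite{KV}. The most general result we know is due to Zhang \cite{Zh}. It proves \rf{conj} and identifies the completion for framed linear quivers of type $A$ with generic unitary flavour parameters.

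Zhang's class of theories neither contains ours nor is contained in it. It excludes non-Lagrangian theories, and also the trifundamental half-hypermultiplets that occur for $SL(2)$ in higher genus. In Gaiotto's recent axiomatic treatment \cite{Gai}, both $\rho$ and the trace remain conjectural for skein algebras.

The suggestion to look for positivity in Yang-Mills language appears in a footnote of \cite{GT}. The functional \rf{trace} goes back to \cite{AGS,BR}. On closed surfaces it was shown to converge to a trace by Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} for $SL(2)$, and by Frohman and Zhong \cite{FZ} for $SL(3)$. Statement (A) extends their results.

Costantino and Martelli \cite{CM} obtained unitary mapping class group representations from $h$ for $SL(2)$. In their setting the surface has punctures and the puncture holonomies are integrated over. Statements (B)--(D) concern fixed holonomies and closed surfaces, as Schur quantization requires.

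\subsection{Relation to tensor categories and quantum groups}

Several of our tools are borrowed. The inner product of Section \ref{sec:skein} is the string-net inner product \cite{Wal}, applied to a category with infinitely many simple objects. The annular algebras belong to the representation theory of $C^*$-tensor categories \cite{PV,GJ}. Section \ref{sec:one} is a diagrammatic form of unitary parabolic induction, compare \cite{Ara}. The sewing argument adapts Godement's observation that two square-integrable functions of positive type have a non-negative inner product \cite{God}.

The annular algebras encode the representations of the Drinfeld double of the compact quantum group \cite{NY}. For $SL(2)$ this double is the quantum Lorentz group used in \cite{BNR}. We will not need that identification.

\subsection{Structure of the paper}

Section \ref{sec:skein} sets up skein algebras and their inner products. Statements (A), (B), (C) and (D) are then proved in Sections \ref{sec:trace}, \ref{sec:pos}, \ref{sec:hilbert} and \ref{sec:A1} respectively.

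\section{Skein algebras and their inner products}\label{sec:skein}

\subsection{The category}

Let $\cC$ be the category of finite-dimensional unitary representations of the $\fq$-deformation of $G_c$. We use two standard facts \cite[Chapter 2]{NT}.
\begin{itemize}
\item $\cC$ is a semisimple rigid $C^*$-tensor category, with simple objects $V_\lambda$ and the classical fusion rules. With the standard duals, caps are the adjoints of cups. The categorical trace $\tr\,f$ is the ordinary trace of $f\fq^{2\delta}$. It is positive and spherical, and $\tr\,f^*f$ does not change when legs of $f$ are bent. We put $d(X)=\tr\,1_X$.
\item $\cC$ is a ribbon category. For real $\fq$ the twist is self-adjoint and the braiding satisfies
\begin{equation}\label{cstar}
c_{X,Y}^{\,*}=c_{Y,X}.
\end{equation}
\end{itemize}

The product $V_\lambda\otimes Y$ has at most $\dim Y\leq d(Y)$ simple summands. If $V_\kappa$ is one of them, then $V_\lambda\subset V_\kappa\otimes\bar Y$, and so
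\begin{equation}\label{ratio}
d(Y)^{-1}\leq d_\kappa/d_\lambda\leq d(Y).
\end{equation}
Let $f$ be a morphism with source $V_\lambda\otimes Y$. Each eigenvalue of $f^*f$ enters $\tr\,f^*f$ with a weight $d_\kappa$. The operator norm of $f$ therefore obeys
\begin{equation}\label{opnorm}
\|f\|^2\leq\frac{d(Y)}{d_\lambda}\,\tr\,f^*f .
\end{equation}

\subsection{The automorphism $\rho$}

The algebra $\Sk(\Sigma)$ is spanned by $\cC$-labelled ribbon graphs in $\Sigma\times[0,1]$. The relations are those that hold under Reshetikhin-Turaev evaluation in a ball \cite{RT}. The product $ab$ places $a$ above $b$. A crossing can be regarded as a coupon, so every skein is a combination of planar graphs.

We define $\rho$ antilinearly as follows. It leaves a graph in place, exchanges the front and back of each ribbon and coupon, reverses all arrows, and replaces each coupon label $f$ by $f^*$.

To see that $\rho$ is well defined, take a graph in a cube, apply $\rho$, and rotate the cube by $\pi$ about its left-right axis. Cups and caps are exchanged, $c_{X,Y}$ becomes $c_{Y,X}$, and the order of composition is reversed. By \rf{cstar} the new graph evaluates to the adjoint of the old one. Hence relations go to relations.

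Since $\rho$ preserves heights, it is an algebra automorphism, and $\rho^2=1$. It reverses the direction of Wilson loops, as required in \cite{GT}.

\subsection{Cutting along arcs}

Suppose that every component of $\Sigma$ has a boundary, and let $e$ be a properly embedded arc. Let $Y$ be the tensor product of the strands that cross the disc $e\times[0,1]$. To {\it cut} along $e$, replace $1_Y$ by $\sum\psi\psi^*$, where $\psi$ runs over an orthonormal basis of $\Hom(1,Y)$. This projector commutes with all morphisms, so cutting is a well-defined map to the skein module of the cut surface. Cuts along disjoint arcs commute.

The functional $h$ cuts $\Sigma$ into discs and evaluates the result. A further cut of a disc does not change the evaluation. Any two systems of arcs that cut $\Sigma$ into discs are related by isotopies and by adding and deleting arcs \cite{Hat}. Thus $h$ is independent of the arcs, and it is invariant under orientation-preserving diffeomorphisms. The projectors are self-adjoint, so $h(\rho(a))=\overline{h(a)}$.

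Now allow graphs with legs that end at fixed labelled points of $\partial\Sigma$. Given planar graphs $a$ and $b$ with the same legs, draw $b$ on the bottom of $\Sigma\times[0,1]$ and $\rho(a)$ on the top. Join their legs along the wall $\partial\Sigma\times[0,1]$. The result is a closed graph without crossings on the boundary of $\Sigma\times[0,1]$, with all ribbons facing inward. We denote its value under $h$ by $\langle a|b\rangle_0$. If there are no legs, $\langle a|b\rangle_0=h(\rho(a)b)$.

We claim that $\langle\,\cdot\,|\,\cdot\,\rangle_0$ is hermitian and positive definite. On a disc, $a$ and $b$ are morphisms with source $1$, and the pairing is $a^*b$. In general, fuse the strands that cross an arc $e$. This writes $a$ as a sum of terms in which a single strand $V_\kappa$ crosses $e$. Let $a_\kappa$ be the corresponding skein on the cut surface, with two new legs. The projector onto the invariants in $V_\kappa\otimes\bar V_{\kappa'}$ is $\delta_{\kappa\kappa'}/d_\kappa$ times a cup and a cap. Hence
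\begin{equation}\label{orth}
\langle a|b\rangle_0=\sum_\kappa\frac1{d_\kappa}\,\langle a_\kappa|b_\kappa\rangle_0 ,
\end{equation}
and the claim follows by induction on the number of cuts.

In particular $h$ is a trace, because
\begin{equation}
h(\rho(a)b)=\overline{h(\rho(b)a)}=h(b\rho(a)).
\end{equation}

\subsection{Annular algebras}\label{sec:annuli}

A planar graph $t$ in an annulus can be glued to a boundary circle with matching legs. Let $t^*$ be its radial reflection, with arrows reversed and coupons replaced by their adjoints. Sliding the annulus from the top of $\Sigma\times[0,1]$ over the wall to the bottom gives
\begin{equation}\label{adj}
\langle ta|b\rangle_0=\langle a|t^*b\rangle_0 .
\end{equation}

Let $B_X$ be the unital $*$-algebra of annular skeins with one leg $X$ entering and one leg $X$ leaving. Put $\tau(t)=\langle1|t\rangle_0$. Applying \rf{adj} to either boundary circle gives $\langle t|t'\rangle_0=\tau(t^*t')=\tau(t't^*)$. So $\tau$ is a faithful positive trace.

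Let $B_X^\lambda$ consist of the graphs in which a strand $V_\lambda$ runs once round the annulus and meets the leg in a coupon $f:V_\lambda\otimes X\to X\otimes V_\lambda$. By \rf{orth}, $B_X$ is the orthogonal sum of the $B_X^\lambda$. On each summand
\begin{equation}\label{tnorm}
\|t\|^2\equiv\langle t|t\rangle_0=\frac{\tr\,f^*f}{d_\lambda},\qquad \dim B_X^\lambda\leq(\dim X)^2 .
\end{equation}
For trivial $X$ the Wilson loops $w_\lambda$ form an orthonormal basis.

Every annular graph acts as a bounded operator. Indeed, it is a composition of morphisms of $\cC$ and of rotations that carry one leg round the annulus. A rotation $u$ satisfies $u^*u=1$. A morphism $f$ acts with norm at most $\|f\|$, because $\|f\|^2-f^*f$ has a self-adjoint square root in $\cC$.

\section{Schur correlators as a trace on the skein algebra}\label{sec:trace}

\subsection{An estimate}

Let $\Sigma$ be connected, and present it as a disc with $k$ bands. Its Euler characteristic is $1-k$. Let each boundary circle $\partial_i$ carry one leg $X_i$, possibly trivial.

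Consider a skein $a$ that consists of one coupon $\phi$ in the disc, with source $1$, and one strand $Y_e$ in each band $e$. Every graph can be brought to this form. Let $b$ be another such skein, with data $\psi$ and $Y'_e$. Put
\begin{equation}
D=\prod_i d(X_i)\prod_e d(Y_e)\,d(Y'_e).
\end{equation}
Glue $t_i\in B_{X_i}^{\lambda_i}$ to $\partial_i$, with the strand $V_{\lambda_i}$ following the boundary orientation. We claim that
\begin{equation}\label{est}
\Big|\big\langle a\,\big|\,\textstyle\prod_it_i\;b\big\rangle_0\Big|\;\leq\;D^{2k+2}\,\|\phi\|\,\|\psi\|\;d_{\lambda_1}^{\,1-k}\,\prod_i\|t_i\| .
\end{equation}
We also claim that the left side vanishes unless
\begin{equation}\label{near}
V_{\lambda_i}\subset V_{\lambda_1}\otimes U_i\quad\text{for all }i,
\end{equation}
where the objects $U_i$ do not depend on the weights and satisfy $d(U_i)\leq D$.

To prove this, push the $t_i$ onto the wall and cut every band. The cut through band $e$ meets four strands. These are $Y'_e$ on the bottom, $Y_e$ on the top, and two oppositely directed strands $V_{\lambda_i}$ and $V_{\lambda_j}$ on the walls. Their space of invariants has dimension at most $d(Y_e)d(Y'_e)$, so the cuts produce at most $D$ terms in all.

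This space vanishes unless $V_{\lambda_j}\subset V_{\lambda_i}\otimes Y'_e\otimes\bar Y_e$, for a suitable ordering of $i$ and $j$. Any boundary circle can be reached from $\partial_1$ across a chain of distinct bands. This gives \rf{near}, and then \rf{ratio} gives $d_{\lambda_i}\geq d_{\lambda_1}/D$.

Each term is a planar graph on a sphere, with $\psi$ at the south pole and $\phi^*$ at the north pole. The strands $V_{\lambda_i}$ join into a single equator. The equator passes through the coupons $f_i$ of the $t_i$, and through $2k$ coupons $f$ created by the cuts, which satisfy $\tr\,f^*f=1$. Every one of these coupons has the form
\[
V_\lambda\otimes(\text{leg from the south pole})\;\longrightarrow\;(\text{leg to the north pole})\otimes V_{\lambda'} .
\]
The graph is therefore the trace over $V_{\lambda_1}$ of the composition of $\psi$, these coupons and $\phi^*$, each tensored with identities.

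Such a trace is at most $d_{\lambda_1}$ times the product of the operator norms. By \rf{opnorm}, each of the $2k$ new coupons has norm at most $D\,d_{\lambda_1}^{-1/2}$. By \rf{opnorm} and \rf{tnorm}, $\prod_i\|f_i\|\leq D\prod_i\|t_i\|$. Multiplying these bounds proves \rf{est}.

\subsection{Convergence}\label{sec:conv}

Put $d^L_\lambda=\chi_\lambda(\fq^{2\delta_L})$. The longest element $w_L$ of the Weyl group of $L$ fixes $\zeta$ and reverses $\delta_L$. Moreover $\delta_L$ is the midpoint of $\delta$ and its Weyl conjugate $-w_L\delta$. The function $x\mapsto\chi_\lambda(\fq^x)$ is convex and Weyl invariant, so
\begin{equation}\label{dL}
|\chi_\lambda(\mu^{-1})|\leq d^L_\lambda\leq d_\lambda .
\end{equation}

Now sum \rf{est} over the weights allowed by \rf{near}. The sum of $d^L_\kappa$ over $V_\kappa\subset V_\lambda\otimes U$ is at most $d^L_\lambda\,d(U)$. We obtain
\begin{equation}\label{bound}
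|\Tr\,\rho(a)b|\leq D^{2k+2+n}\,\|\phi\|\,\|\psi\|\sum_\lambda Z_C(\lambda),\qquad Z_C(\lambda)=d_\lambda^{\,2-2g-n}\prod_i d_\lambda^{L_i}.
\end{equation}
The same bound holds for the sum of the absolute values of the terms.

We have $d_\lambda\geq\fq^{-(2\delta,\lambda)}$ and $d_\lambda^{L_i}\leq\dim V_\lambda\;\fq^{-(\sigma_i,\lambda)}$. If $C$ is good, $Z_C(\lambda)$ thus decays exponentially. The series \rf{trace} then converges absolutely, and it is real-analytic in the $\zeta_i$.

Boundary loops are central, so $\Tr$ inherits cyclicity and diffeomorphism invariance from $h$. The action of $w_L$ gives $\rho(\Omega_\mu)=\Omega_\mu$, and Frobenius reciprocity gives $w_\lambda\Omega_\mu=\chi_\lambda(\mu)\Omega_\mu$. Therefore
\begin{equation}\label{props}
\Tr\,ab=\Tr\,ba,\qquad\Tr\,\rho(a)=\overline{\Tr\,a},\qquad\Tr\,w_\lambda(\partial_i)\,a=\chi_\lambda(\mu_i)\,\Tr\,a .
\end{equation}

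For the empty skein each band contributes $1/d_\lambda$ and the equator contributes $d_\lambda$. This recovers the formula of \cite{GRRY1,GRRY2},
\begin{equation}\label{Tr1}
\Tr\,1=\sum_\lambda d_\lambda^{\,2-2g-n}\prod_i\chi_\lambda(\mu_i).
\end{equation}

\subsection{Closed surfaces}

Call the puncture with $\mu=\fq^{2\delta}$ {\it trivial}. It inserts $\sum_\lambda d_\lambda w_\lambda$ and does not affect \rf{good}. We claim that adding a trivial puncture to a surface with boundary does not change $h$.

Join the new hole to the old boundary by an arc, and fuse the strands that cross the arc into a single $V_\kappa$. Cutting along the arc selects one term of $\sum_\lambda d_\lambda w_\lambda$, with a factor $1/d_\kappa$ that cancels its coefficient. The strand $V_\kappa$ is rerouted round the far side of the hole. The cut surface is the original surface with a slit, and in the original surface the new graph is isotopic to the old one. This proves the claim.

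If $C$ is closed and $g\geq2$, we define $\Tr$ by placing a trivial puncture away from the diagram. With two such punctures the double series converges absolutely, and either puncture can be removed by the claim. So the position of the puncture is irrelevant. Isotopies and skein relations are generated by moves supported over small discs, which the puncture can avoid. Hence $\Tr$ is well defined on $\Sk(C)$ and has the properties found above. This completes the proof of (A).

\subsection{Gauging}

Suppose that $a$ is disjoint from a simple closed curve $\gamma$. Put a trivial puncture on $\gamma$ and cut along the arc that remains. This replaces $\sum_\lambda d_\lambda w_\lambda$ by $\sum_\lambda w_\lambda(\partial')w_\lambda(\partial'')$ on the two new boundary circles. If the components of $C\setminus\gamma$ are good, orthogonality of characters gives
\begin{equation}\label{gauge}
\Tr_C\,a=\int d\zeta\;\Tr_{C\setminus\gamma;\,\zeta,\zeta^{-1}}\,a .
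\end{equation}
The two new punctures are full. Here and below $d\zeta$ is the measure on $T$ that integrates class functions against the normalized Haar measure of $G_c$.

\section{Positivity}\label{sec:pos}

Call a boundary circle {\it free} if no $\Omega_\mu$ is inserted along it. We first treat connected surfaces with at least one free circle, and allow legs on the free circles. For such a surface put
\begin{equation}
\langle a|b\rangle_\mu=\big\langle a\,\big|\,\textstyle\prod_i\Omega_{\mu_i}(\partial_i)\,b\big\rangle_0 .
\end{equation}
This is a finite sum, by \rf{near} with $\lambda_1=0$ on a free circle.

\subsection{A single puncture}\label{sec:one}

Take an annulus whose inner circle is the puncture and whose outer circle carries one leg $Y$. Any skein $t$ on it can be drawn as a strand $Z$ that runs round the annulus through a coupon $f:Z\to Y\otimes Z$.

Restriction to the quantum Levi subgroup is a unitary tensor functor. In the target category the standard trace $\tr^L f$ is the ordinary trace of $f\fq^{2\delta_L}$. The element $\zeta$ acts there by unitary morphisms that respect tensor products. We claim that
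\begin{equation}\label{square}
\langle t|t\rangle_\mu=\omega^*\omega\geq0,\qquad \omega=(1_Y\otimes\tr^L_Z)(f\zeta)\in\Hom_L(1,Y).
\end{equation}

By \rf{adj} the left side is $\tau(t^*t\,\Omega_\mu)$. The skein $t^*t$ is the annular closure of
\begin{equation}
F=(\tilde f\otimes1_Z)(1_{\bar Z}\otimes f)\in\mathrm{End}(\bar Z\otimes Z),
\end{equation}
where $\tilde f:\bar Z\otimes Y\to\bar Z$ is obtained from $f^*$ by bending both legs $Z$. We have $\tau(w_\lambda\Omega_\mu)=\chi_\lambda(\mu)$. Decomposing $\bar Z\otimes Z$ into simple objects then shows that $\tau(t^*t\,\Omega_\mu)$ is the ordinary trace of $F\mu$, which equals $\tr^L(F\zeta)$.

Take the partial trace over $Z$ first:
\begin{equation}
\tr^L(F\zeta)=\tr^L_{\bar Z}\big(\tilde f\,(1_{\bar Z}\otimes\omega)\,\zeta_{\bar Z}\big).
\end{equation}
The morphism $\tilde f(1\otimes\omega)$ is the transpose of $f^*(\omega\otimes1_Z)$, and $\zeta_{\bar Z}$ is the transpose of $\zeta_Z^{-1}=\zeta_Z^*$. These transposes use the cups and caps of $\cC$, which need not be standard for $L$. Transposes for different dualities are conjugate to each other, however, so transposition still preserves $\tr^L$. The result is
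\[
\tr^L_Z\big((f\zeta)^*(\omega\otimes1_Z)\big)=\omega^*\omega ,
\]
which proves \rf{square}.

\subsection{Surfaces with a free boundary}

Choose disjoint arcs that begin and end on a free circle, each cutting off an annulus round one puncture. The loops $\Omega_{\mu_i}$ do not meet these arcs, so \rf{orth} applies to $\langle\,\cdot\,|\,\cdot\,\rangle_\mu$. It expresses the form as a positive combination of tensor products. The factors are the forms \rf{square} on the annuli and the form $\langle\,\cdot\,|\,\cdot\,\rangle_0$ on the rest of the surface. Hence
\begin{equation}\label{freepos}
\langle a|a\rangle_\mu\geq0 .
\end{equation}

\subsection{Surfaces with a full puncture}\label{sec:full}

Let $C$ be good and have a full puncture with parameter $\zeta$. Let $f$ be a finite combination of characters, regarded as a combination of loops round that puncture. Since $\int d\zeta\,\Omega_\zeta=1$, integration over $\zeta$ makes the circle free. From \rf{props} and \rf{freepos} we get
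\begin{equation}
\int d\zeta\;|f(\zeta)|^2\;\Tr\,\rho(a)a=\langle fa|fa\rangle_\mu\geq0 .
\end{equation}
The function $\Tr\,\rho(a)a$ of $\zeta$ is real, continuous and Weyl invariant. The functions $f$ are uniformly dense in the continuous class functions, and $d\zeta$ has full support. Therefore \rf{pos} holds for every $\zeta$.

If all punctures are full, the integral of $\Tr\,\rho(a)a$ over all parameters is $\langle a|a\rangle_0$, which is positive for $a\neq0$. The integrand is real-analytic, so it vanishes only on a proper analytic subset. In the same way, $\int d\zeta\,\Tr\,1=1$ shows that $\Tr\,1>0$ for generic $\zeta$, whatever the other punctures are.

\subsection{Sewing}

Now let curves $\gamma_1,\dots,\gamma_r$ divide $C$ into two connected parts $C_1$ and $C_2$, with each curve bordering both parts. Assume that the parts are good when the cuts are counted as full punctures. The left side of \rf{good} is additive, so $C$ is good as well.

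By taking direct sums of labels, we can write any skein $a$ as a skein $\xi$ on $C_1$ joined to a skein $\eta$ on $C_2$ by one strand $X_j$ across each $\gamma_j$. Regard the cuts as free circles. The algebra $B=\bigotimes_jB_{X_j}$ acts on $\xi$ from the left and on $\eta$ from the right. By \rf{adj} and \rf{freepos}, the functionals
\begin{equation}
\varphi_1(t)=\langle\xi|t\xi\rangle_\mu,\qquad\varphi_2(t)=\langle\eta|\eta t\rangle_\mu
\end{equation}
are positive on $B$. Let $t$ run over products of orthonormal bases of the spaces $B_{X_j}^{\lambda_j}$. We claim that
\begin{equation}\label{sew}
\Tr\,\rho(a)a=\sum_t\varphi_1(t)\,\varphi_2(t^*).
\end{equation}

To see this, put a trivial puncture on each $\gamma_j$ and cut along the remaining arc. The cut meets $X_j$ on the top and on the bottom, and it meets the loop $w_\lambda$ twice. It therefore inserts a coupon $f:V_\lambda\otimes X_j\to X_j\otimes V_\lambda$ on the new wall of $C_1$ and its adjoint on the new wall of $C_2$. Here $f$ runs over a basis that is orthonormal for $\tr\,f^*f$. By \rf{tnorm}, the coefficient $d_\lambda$ of $w_\lambda$ is exactly the factor needed to normalize the two annular graphs. This proves \rf{sew}.

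Next apply \rf{est} to $C_1$, and sum over the weights at its punctures as in \rf{bound}. This bounds $|\varphi_1(t)|$ by a constant times $Z_{C_1}(\lambda_1)$. By \rf{near} and \rf{tnorm}, only a bounded number of basis elements contribute for each $\lambda_1$. So the numbers $\varphi_1(t)$ are square-summable, and likewise the $\varphi_2(t)$. There are thus vectors $P_1$ and $P_2$ in $L^2(B,\tau)$ such that
\begin{equation}
\varphi_i(t)=\langle P_i|t\rangle_0,\qquad \Tr\,\rho(a)a=\langle P_1|P_2\rangle_0 .
\end{equation}

By Section \ref{sec:annuli}, $B$ acts boundedly on $L^2(B,\tau)$. It generates a von Neumann algebra $M$ with a faithful finite trace. The closure of the positive part of $M$ is a self-dual cone in $L^2(B,\tau)$ \cite[Chapter IX]{Tak}. By the Kaplansky density theorem, the elements $t^*t$ with $t\in B$ are dense in this cone. Positivity of $\varphi_i$ therefore places $P_i$ in the cone, and so
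\begin{equation}
\Tr\,\rho(a)a=\langle P_1|P_2\rangle_0\geq0 .
\end{equation}
This completes the proof of (B).

In the sewn case $\Tr\,1>0$ for all values of the parameters. By \rf{gauge} it is the integral of a product of two analytic functions. By Section \ref{sec:full} both are non-negative, and neither vanishes identically.

\subsection{Examples}

The midpoint property from Section \ref{sec:conv} gives $(\delta_L,w\lambda)\leq(\delta,\lambda)$ for dominant $\lambda$ and any Weyl group element $w$. Equality forces $w\lambda=\lambda$ and $(\delta-\delta_L,\lambda)=0$. If $\lambda\neq0$ and $L\neq G$ this is impossible, because the highest root is not a root of $L$. So $(2\delta-\sigma_i,\lambda)\geq0$ for every puncture, with strict inequality if $L_i\neq G$.

It follows that a surface of positive genus with a full puncture is good. So is a sphere with two full punctures and at least one further puncture having $L\neq G$. Sewing these gives all surfaces with $g\geq2$, and all tori with at least two punctures having $L\neq G$.

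The $E_6$, $E_7$ and $E_8$ Minahan-Nemeschansky theories come from three-punctured spheres for $SL(3)$, $SL(4)$ and $SL(6)$. Their non-full punctures are, respectively, none, $[2^2]$, and the pair $[2^3],[3^2]$. In each case $2\delta-\sum_i\sigma_i=(2,0,\dots,0,-2)$, so Section \ref{sec:full} applies.

\section{The Hilbert space of complex Chern-Simons theory}\label{sec:hilbert}

\subsection{Spherical vector and mapping class group}

Assume the hypothesis of (B). By the Cauchy-Schwarz inequality, $a$ has zero norm exactly when $\Tr\,ba=0$ for all $b$. These elements form a two-sided ideal. Let $\cH$ be the completion of the quotient. As in \cite{GT}, left and right multiplication define operators on the dense subspace of skeins, with
\begin{equation}
W_a|b\rangle=|ab\rangle,\qquad\widetilde W_a|b\rangle=|ba\rangle,\qquad W_a^\dagger=\widetilde W_{\rho(a)},\qquad W_a|1\rangle=\widetilde W_a|1\rangle .
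\end{equation}

A mapping class $\Phi$ that preserves the puncture labels acts on $\Sk(\Sigma)$ by an automorphism. This automorphism commutes with $\rho$ and preserves $\Tr$. Hence $U_\Phi|a\rangle=|\Phi(a)\rangle$ defines a unitary representation, with no projective phase. It fixes $|1\rangle$ and satisfies $U_\Phi W_aU_\Phi^{-1}=W_{\Phi(a)}$.

\subsection{Normality of Wilson loops}

So far the operators $W_a$ are only formally normal. The existence of normal extensions was left open in \cite{GT}. We now settle it for simple curves.

Let $W_1,\dots,W_r$ be Wilson loop operators on disjoint simple closed curves, which may be parallel. These operators and their formal adjoints all commute on skeins. We claim that for each skein $a$ there is a constant $K_a$ with
\begin{equation}\label{growth}
\big\|\,Q\,|a\rangle\,\big\|\leq K_a^{\,N+1}
\end{equation}
for every monomial $Q$ of degree $N$ in the $W_j$ and $W_j^\dagger$.

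It suffices to treat a single graph $a$. Fix diagrams for $a$ and for the curves in the disc with bands, with all crossings inside the disc. If $C$ is closed, first add a trivial puncture. The skein $Q|a\rangle$ consists of $a$ and $N$ parallel copies of the curves, each lying above or below $a$.

The copies do not cross one another. The coupon $\phi$ of this skein is therefore composed of the coupons of $a$ and of $O(N)$ cups, caps and crossings, with labels from a fixed finite list. Each band contains $O(N)$ strands. So $\|\phi\|$ and $D$ grow at most exponentially in $N$, and \rf{growth} follows from \rf{bound}.

By \rf{growth}, every skein is an analytic vector for $\Delta=\sum_jW_j^\dagger W_j$. This operator is the sum of the squares of the real and imaginary parts of the $W_j$. We now use two theorems of Nelson \cite{Nel}. First, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. Second, suppose that symmetric operators commute on a dense invariant domain and that the sum of their squares is essentially self-adjoint. Then their closures are self-adjoint and have commuting spectral projections.

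Thus the real and imaginary parts of the $W_j$ have a joint spectral measure, which defines normal extensions of the $W_j$. The skeins are a core for $\Delta$, and hence for these extensions. This proves (C).

\section{Schur quantization for $SL(2)$}\label{sec:A1}

Let $G=SL(2)$, let all punctures be full, and let $2g-2+n>0$. The skein algebra is the Kauffman bracket algebra with parameter $p=-\fq^{1/2}$. Under this identification a simple closed curve is minus the Wilson loop in the doublet \cite{Tin}, and $\rho$ fixes every multicurve.

Let $\Sk_\mu$ be the quotient in which the puncture loops take the values prescribed by \rf{props}. It has no zero divisors, by a theorem of Frohman, Kania-Bartoszy\'nska and L\^e \cite{FKL}.

Fix a pants decomposition with curves $x_1,\dots,x_{3g-3+n}$, and write $x_j=v_j+v_j^{-1}$. Let $\cP$ be the ring of polynomials in the $x_j$. A polynomial in variables $x_j$ and $\tilde x_j$ acts on $\Sk_\mu$, with $x_j$ multiplying from the left and $\tilde x_j$ from the right. We denote this action by a dot.

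\subsection{The term without magnetic charge}

Suppose that a multicurve $\alpha$ meets $x_j$ in $m>0$ points. Resolving the crossings gives
\begin{equation}
x_j\alpha=p^mS\alpha+p^{-m}S^{-1}\alpha+\dots,\qquad \alpha x_j=p^{-m}S\alpha+p^mS^{-1}\alpha+\dots\,.
\end{equation}
Here $S$ shifts the $m$ strands by one step along $x_j$. The omitted terms meet $x_j$ in $m-2,m-4,\dots$ points and are unchanged near the other pants curves. The displayed terms are annihilated by
\begin{equation}\label{Pm}
R_m(x,\tilde x)=x^2+\tilde x^2-(\fq^m+\fq^{-m})\,x\tilde x+(\fq^m-\fq^{-m})^2 .
\end{equation}
For $\tilde x=v+v^{-1}$, the roots of $R_m$ are $x=\fq^{\pm m}v+\fq^{\mp m}v^{-1}$. On the diagonal,
\begin{equation}\label{diag}
R_m(x,x)=(\fq^{m/2}-\fq^{-m/2})^2\big[(\fq^{m/2}+\fq^{-m/2})^2-x^2\big],
\end{equation}
which is positive for $-2\leq x\leq2$.

Let $a$ be a combination of multicurves that meet each $x_j$ at most $m_j$ times. Put $\Pi=\prod_j\prod_{m=1}^{m_j}R_m(x_j,\tilde x_j)$. Then $\Pi\cdot a$ is disjoint from all pants curves, so it lies in $\cP$. Define
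\begin{equation}
a^{(0)}=\frac{\Pi\cdot a}{\Pi(x,x)} .
\end{equation}
This rational function does not depend on the choice of the $m_j$. By \rf{diag} it is regular for $|v_j|=1$.

Consider any realization of $\Sk_\mu$ by difference operators in which $x_j$ acts as $v_j+v_j^{-1}$. There $\Pi$ multiplies the term without shifts by $\Pi(x,x)$. So $a^{(0)}$ is that term, which is the function called $D^{(0)}_a$ in \cite{GT}.

\subsection{Comparison with the gauge theory formula}

Put $K(v)^{-1}=(\fq^2;\fq^2)_\infty(\fq^2v^2;\fq^2)_\infty(\fq^2v^{-2};\fq^2)_\infty$. For a pair of pants the sum \rf{Tr1} is known in closed form \cite{GRRY1,GRRY2}:
\begin{equation}
(\fq^4;\fq^2)_\infty\,K(\zeta_1)K(\zeta_2)K(\zeta_3)\sum_\lambda\frac{\chi_\lambda(\zeta_1)\chi_\lambda(\zeta_2)\chi_\lambda(\zeta_3)}{d_\lambda}=\prod_{\pm\pm\pm}\frac1{(\fq\,\zeta_1^{\pm}\zeta_2^{\pm}\zeta_3^{\pm};\fq^2)_\infty}.
\end{equation}
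Apply \rf{gauge} to all pants curves, and recall that $v=-\zeta$. For $f\in\cP$ this gives $\Tr\,f=\int f\,d\nu$, where $\nu$ is the positive measure on $|v_j|=1$ defined by
\begin{equation}\label{nu}
\mathcal N\,d\nu=\prod_j\frac{dv_j}{4\pi iv_j}\,\frac{(1-v_j^2)(1-v_j^{-2})}{K(v_j)^2}\;\prod_{\rm pants}\;\prod_{\pm\pm\pm}\frac1{(-\fq\,v_a^\pm v_b^\pm v_c^\pm;\fq^2)_\infty}.
\end{equation}
Here $v_a,v_b,v_c$ belong to the boundary curves of a pair of pants, with $v=-\mu_i$ at a puncture. The positive constant is $\mathcal N=(\fq^4;\fq^2)_\infty^{2g-2+n}\prod_iK(\mu_i)$.

The right side of \rf{nu} is the Schur integrand of the $SU(2)$ gauge theory attached to the pants decomposition. We claim that for every skein $a$ and every $f\in\cP$,
\begin{equation}\label{UV}
\Tr\,fa=\int f\,a^{(0)}\,d\nu .
\end{equation}

First let $f=f'\,\Pi(x,x)$ with $f'\in\cP$. Cyclicity gives $\Tr\,fa=\Tr\,f'(\Pi\cdot a)$, and \rf{UV} follows because $\Pi\cdot a\in\cP$. By \rf{diag}, such $f$ are uniformly dense in the continuous functions on the cube $-2\leq x_j\leq2$. Both sides of \rf{UV} are continuous in $f$ for the uniform norm. For the left side this uses (B), which gives
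\begin{equation}
|\Tr\,fa|^2\leq\Tr\,\rho(a)a\,\int|f|^2d\nu .
\end{equation}
This proves \rf{UV}.

The case $f=1$ is the prescription of \cite{GT} for Schur correlators. That prescription is therefore cyclic and independent of the pants decomposition, for all line defects and in every genus.

\subsection{Strict positivity}

Let $J$ be the left ideal of all $a\in\Sk_\mu$ such that $(ba)^{(0)}=0$ for every $b$. The density of $\nu$ is positive almost everywhere. By \rf{UV}, $J$ therefore contains every element of zero norm. We will show that $J=0$.

Let $E$ be the field of rational functions of the $v_j$, and consider the left module $V=\Sk_\mu\otimes_{\cP}E$. The map $a\mapsto a\otimes1$ is injective because $\Sk_\mu$ has no zero divisors. The polynomial $(x_j-\tilde x_j)\prod_{m=1}^{m_j}R_m(x_j,\tilde x_j)$ annihilates $a$, and it has simple roots in $E$. Hence
\begin{equation}
V=\bigoplus_kV_k,\qquad x_j\big|_{V_k}=\fq^{k_j}v_j+\fq^{-k_j}v_j^{-1},\qquad k_j\in\mathbb Z .
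\end{equation}
Applying $\Pi$ shows that the component of $a\otimes1$ in $V_0$ is $1\otimes a^{(0)}$. The submodule $V'$ spanned by $J$ is the sum of its weight spaces, and $V'\cap V_0=0$.

The algebra is graded by the parities of the intersection numbers with the $x_j$. The function $a^{(0)}$ depends only on the even part of $a$, so $J$ is graded too. Suppose that $J\neq0$. Then $J$ contains a nonzero homogeneous element, and hence its square, which is nonzero and even. An even element needs only the factors $R_m$ with even $m$. Therefore $V'$ contains a nonzero vector of a weight $k$ with all $k_j$ even.

We now move this vector to $V_0$. Fix $j$ and write $x=x_j$. The other pants curves cut out a one-holed torus or a four-holed sphere containing $x$. Choose a curve $\beta$ in this subsurface that meets $x$ in $s=1$ or $s=2$ points respectively, and put $y=p^s$. Let $\beta'=S\beta$ and $\beta''=S^{-1}\beta$. The relations of Bullock and Przytycki \cite{BP} have the form
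\begin{align}
x\beta&=y\beta'+y^{-1}\beta''+c, & \beta x&=y^{-1}\beta'+y\beta''+c,\label{BP1}\\
\beta'\beta''&=y^2\beta^2+y^{-2}x^2+\ell, & \beta''\beta'&=y^{-2}\beta^2+y^2x^2+\ell'.\label{BP2}
\end{align}
Here $c$ is a polynomial in the boundary curves of the subsurface. The terms $\ell$ and $\ell'$ are linear combinations of $1$, $x$ and $\beta$ with coefficients of the same kind. Relations like \rf{BP1} also hold for $\beta'$ and $\beta''$. Applying them twice shows that $R_s\cdot\beta$, $R_s\cdot\beta'$ and $R_s\cdot\beta''$ lie in $\cP$ and have degree at most one in $x$.

On $V_k$ we can therefore write $\beta=u_++u_0+u_-$, where $u_\pm$ changes $k_j$ by $\pm s$. Put $z=\fq^{k_j}v_j$. Then \rf{BP1} gives
\begin{equation}
\beta'=yz\,u_++u_0'+yz^{-1}u_-,\qquad\beta''=y^{-1}z^{-1}u_++u_0''+y^{-1}z\,u_- .
\end{equation}
By \rf{diag}, the diagonal terms $u_0$, $u_0'$ and $u_0''$ are scalars in $E$ that vanish as $z\to\infty$. The diagonal parts of \rf{BP2} read
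\begin{equation}
\begin{aligned}
(y^{-2}z^{-2}-y^2)\,u_-u_++(y^{-2}z^2-y^2)\,u_+u_-&=y^{-2}z^2+O(z),\\
(y^2z^2-y^{-2})\,u_-u_++(y^2z^{-2}-y^{-2})\,u_+u_-&=y^2z^2+O(z),
\end{aligned}
\end{equation}
with scalar right sides. The determinant of this linear system is $-z^4+O(z^2)$. Solving it shows that $u_-u_+$ and $u_+u_-$ are scalars that tend to $1$ as $z\to\infty$. In particular they are nonzero, so $u_+$ and $u_-$ are injective on every weight space.

The operators $u_\pm$ preserve $V'$. Using them for each $j$ in turn, we carry our vector of even weight to a nonzero vector in $V'\cap V_0$. This is a contradiction. Hence $J=0$, and the proof of (D) is complete.

\subsection{The spectrum of a curve}

Any essential non-peripheral curve $x$ belongs to a pants decomposition. By (C) it acts as a normal operator, with adjoint $\tilde x$. For a skein $a$ and large $N$, the vector $\prod_{m=1}^NR_m(x,\tilde x)\cdot a$ is disjoint from $x$. By \rf{gauge} its spectral measure is supported on $[-2,2]$.

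The spectral measure of $|a\rangle$ is thus supported on this interval and on the ellipses $R_m(x,\bar x)=0$. So the spectrum lies in
\begin{equation}
\big\{\,v+v^{-1}\;:\;|v|=\fq^{m/2},\ m=0,1,2,\dots\big\},
\end{equation}
in agreement with the prediction of \cite{GT}.

\end{document}
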